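# Embedded Solitons due to Multistep Cascading

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that second-harmonic generation and sum-frequency mixing can jointly support exponentially localised three-wave solitons at *negative mismatch* of the sum-frequency process, where only quasi-solitons with oscillating tails were known. Such solitons exist for every strength of the coupling. We also derive the exact leading-order amplitude of the quasi-soliton tail and show that it changes sign at a coupling of order one.

---

Parametric wave mixing in a quadratic medium can balance diffraction and produce spatial solitons [1]. Kivshar, Alexander, and Saltiel [2] found three-wave solitons supported by *multistep cascading*, in which second-harmonic generation (SHG) acts together with sum-frequency mixing (SFM); see also the reviews [3]. Their solitons require a positive SFM mismatch, as does the later variational theory of ground states [4]. For negative mismatch the third harmonic resonates with linear waves. In that regime Ref. [2] expected no localised solutions, and found numerically only *quasi-solitons* with small nonvanishing tails.

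In this Letter we show that *exactly localised solitons also exist at negative mismatch*. They are embedded solitons in the sense of Ref. [5]. We prove an asymptotic formula for the quasi-soliton tail, obtain one-hump solitons where the tail vanishes, and otherwise construct two-hump solitons.

Several ideas come from work on other models. Akylas and Yang [6] calculated exponentially small tails formally from a Volterra equation in the wavenumber domain. Champneys [7] related zeros of the tail coefficient to branches of embedded solitons, and rigorous results for scalar fourth-order equations appear in Refs. [8]. Bound states with cancelling tails were studied in Refs. [9]. In the present problem the limiting soliton solves a coupled system and has no known closed form in general. We therefore determine its complex singularities directly, and then justify the wavenumber method with error estimates.

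We use the normalised equations of Ref. [2] for the fundamental, second, and third harmonics,

$$
\begin{aligned}
iw_z+w_{xx}-w+w^*v+v^*u&=0,\\
2iv_z+v_{xx}-\alpha v+\tfrac12w^2+w^*u&=0,\\
3iu_z+u_{xx}-\alpha_1u+\chi vw&=0.
\end{aligned}\tag{1}
$$

Here $\alpha>0$ and $\alpha_1=-k^2<0$ are the mismatch parameters, and $\chi>0$ is a material constant. First-, third-, and fifth-order quasi-phase matching of SFM give $\chi=9$, $1$, and $9/25$ [2]. Put

$$
U=(w,v),\quad D={\rm diag}(1,\sqrt\alpha),\quad L=-\partial_x^2+D^2,\quad B(U)=(vw,\tfrac12w^2),\quad JU=(v,w).
$$

Real stationary solutions satisfy

$$
LU=B(U)+uJU,\qquad -u''-k^2u=\chi vw. \tag{2}
$$

The limit $k\to\infty$ gives the two-wave system $LU=B(U)$. For each $\alpha>0$ it has exactly one positive even finite-energy solution $U_0=(w_0,v_0)$. This solution decays exponentially, and the $L^2$ kernel of $L-M$, where $M=B'(U_0)$, is spanned by $U_0'$ [10]. Let $\sigma$ be the half-width of the strip of analyticity of $U_0$, and let $\mu=\min(1,\sqrt\alpha)$. For $\alpha=1$ we have $v_0=w_0/\sqrt2=\frac32{\rm sech}^2(x/2)$ and $\sigma=\pi$.

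Throughout, $\alpha>0$ is fixed, $\chi$ is bounded, and $k$ is sufficiently large. The norm $\|\cdot\|$ is that of $L^2$, and "near $U_0$" means $\|U-U_0\|\le\delta$ with a small $\delta$ independent of $k$. We prove three results.

**(i)** *Near $U_0$ there is a unique even solution with $u=-a\sin k|x|+o(1)$ as $|x|\to\infty$. As $k\to\infty$, uniformly for bounded $\chi$,*

$$
a=6\sqrt2\,\pi\chi\,[K(\chi)+o(1)]\,k^2e^{-\sigma k}, \tag{3}
$$

*where $K$ is entire, independent of $\alpha$, and $K(0)=1$. Up to a factor $1+O(1/k)$, no even solution near $U_0$ has a smaller tail. A localised solution of Eqs. (2) near $U_0$, even or not, exists if and only if $a=0$.*

**(ii)** *For every large $k$ there is $\chi\in(2.2,2.7)$ for which Eqs. (2) have an exponentially localised one-hump soliton, $O(1/k)$ close to $(U_0,0)$. For $0<\chi\le2.2$ and large $k$, there is no localised solution near $U_0$.*

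**(iii)** *For every $\alpha>0$ and every $\chi>0$, exponentially localised three-wave solitons exist for a sequence $\alpha_1\to-\infty$. If $\chi$ is outside the discrete zero set of $K$, then for each large integer $n$ there is an even two-hump soliton with humps near $\pm\ell_n$, where*

$$
\alpha_1=-k_n^2\sim-\frac{\pi\mu}{\sigma}\,n,\qquad \ell_n\sim\frac{\sigma}{\mu}\,k_n. \tag{4}
$$

We begin by *constructing the quasi-solitons*. The operator

$$
Gh(x)=-\frac1{2k}\int\sin(k|x-s|)\,h(s)\,ds
$$

inverts $-\partial_x^2-k^2$, and $\|Gh\|_{L^\infty}\le\|h\|_{L^1}/2k$. With $u=\chi G(vw)$, $U=U_0+Z$, and $T=L^{-1}M$, Eqs. (2) become

$$
(I-T)Z=L^{-1}\,[B(Z)+\chi G(vw)JU]. \tag{5}
$$

The operator $T$ is compact. Hence $I-T$ is invertible on even functions and bounded below on the orthogonal complement of $U_0'$. Since $L^{-1}$ maps $L^1+L^2$ into $H^1$, the right-hand side of Eq. (5) has Lipschitz constant $O(\delta+1/k)$ on $\|Z\|\le\delta$. It is $O(1/k)$ at $Z=0$.

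By contraction there is a unique even solution $U_k=(w_k,v_k)$, continuous in $(k,\chi)$, and the equation gives $\|U_k-U_0\|_{H^2}=O(1/k)$. Its third harmonic $u_k$ has the tail $-a\sin k|x|$, with

$$
a=\frac{\chi A}{2k},\qquad A=\int v_kw_k\,e^{ikx}dx\in\mathbb R. \tag{6}
$$

For each $\gamma>0$ there is $X$ such that, for large $k$,

$$
U_k''=(D^2+E(x))U_k,\qquad |E(x)|\le\gamma\quad(x\ge X). \tag{7}
$$

Thus $|U_k|''\ge(\mu^2-\gamma)|U_k|$, and $U_k$ decays exponentially. If $a=0$, so does $u_k$.

Any other even solution near $U_0$ has $u=\chi G(vw)+b\cos kx$. The contraction estimate gives $\|U-U_k\|\le C|b|$, so its sine coefficient is $-a+O(|b|/k)$. Its tail amplitude is therefore at least $|a|/(1+C/k)$.

Now take any localised solution near $U_0$, translated so that $Z\perp U_0'$. The function $u-\chi G(vw)$ solves the homogeneous equation. The function $G(vw)$ approaches opposite homogeneous solutions at $\pm\infty$, so decay of $u$ forces $u=\chi G(vw)$. The lower bound for $I-T$ then gives $U=U_k$, and hence $a=0$. This proves (i), apart from Eq. (3).

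To evaluate $A$, we need the *spectrum of the two-wave soliton*. With the convention $f(x)=\int\hat f(\xi)e^{i\xi x}d\xi$, we claim that $0<\sigma<\infty$ and

$$
\hat U_0(\xi)=\big[(\sqrt{72},6)+o(1)\big]\,|\xi|e^{-\sigma|\xi|},\qquad|\xi|\to\infty. \tag{8}
$$

First, $\hat w_0,\hat v_0\ge0$, by a Fourier rearrangement argument (cf. Ref. [11]). The quotient $\int w^2v\,dx/\langle U,LU\rangle^{3/2}$ has a maximiser by symmetric decreasing rearrangement. Replacing $\hat w,\hat v$ by their moduli gives another, even, maximiser. A positive multiple of it solves $LU=B(U)$, so $v>0$. Since $(|w|,v)$ is also a maximiser, $|w|$ solves the same linear equation as $w$ and has no zeros. As $w(0)>0$, this solution is $U_0$.

Local existence for analytic differential equations continues $U_0$, with exponential decay, to a strip. For large $|{\rm Re}\,x|$ it continues $U_0$ to any prescribed height. By Landau's theorem on Laplace transforms of nonnegative functions, the integrals

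$$
(W,V)(y)=U_0(iy)=\int\hat U_0(\xi)\cosh(\xi y)\,d\xi
$$

converge for $0\le y<\sigma$, and $i\sigma$ is a singular point if $\sigma<\infty$. Both functions are positive and increasing, and

$$
W''=(V-1)W,\qquad V''=\tfrac12W^2-\alpha V.
$$

The product $f=WV$ tends to infinity as $y\to\sigma$. This is clear if $\sigma=\infty$, and otherwise bounded $W,V$ would allow continuation through $i\sigma$. Moreover,

$$
f''\ge WV^2+\tfrac12W^3-(1+\alpha)f\ge cf^{3/2}-(1+\alpha)f.
$$

Multiplying by $f'$ and integrating gives $f'\ge cf^{5/4}$ for large $f$. Hence $\sigma<\infty$ and $f=O(t^{-4})$, where $t=\sigma-y$. Integrating the equation for $W$, and then that for $V$, gives $W,V=O(t^{-2})$ and $W',V'=O(t^{-3})$.

In the variable $\tau=-\ln t$, the vector $Y=t^2(W,V)$ and its derivative are bounded, and

$$
\ddot Y+5\dot Y+6Y=B(Y)-e^{-2\tau}D^2Y.
$$

The energy $\frac12|\dot Y|^2+3|Y|^2-\frac12Y_1^2Y_2$ has derivative $-5|\dot Y|^2+O(e^{-2\tau})$. Thus $\dot Y\in L^2$, and boundedness of the higher derivatives gives $\dot Y,\ddot Y\to0$. Therefore $Y$ tends to one of the two nonnegative equilibria, $(0,0)$ or $(\sqrt{72},6)$.

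The first is excluded by the following observation. *If $U_0=o(t^{-2})$ on a vertical segment ending at $x+i\sigma$, then that point is regular.* Indeed, the equation gives $U_0'=o(t^{-3})$. The function $t^2U_0(x+iy+t\zeta)$ then has small Cauchy data at $\zeta=0$ and is holomorphic for $|\zeta|<2$.

Next, $i\sigma$ is the only singularity on its horizontal line. Define

$$
\theta_w(x)=\limsup_{y\to\sigma}\frac{|w_0(x+iy)|}{W(y)}\le1,\qquad
\theta_v(x)=\limsup_{y\to\sigma}\frac{|v_0(x+iy)|}{V(y)}\le1 .
$$

Integrating the equations twice in $y$ gives $\theta_w\le\theta_w\theta_v$ and $\theta_v\le\theta_w^2$. If $\theta_v(x)<1$, both vanish and $x+i\sigma$ is regular.

Suppose instead that $\theta_v(x)=1$ with $x\ne0$. The function $\varphi(x)=v_0(x+iy)/V(y)$ is the characteristic function of a probability measure, so $1-|\varphi(2x)|^2\le4(1-|\varphi(x)|^2)$. Then $\theta_v(2^jx)=1$ for all $j$, which contradicts regularity at large $|{\rm Re}\,x|$.

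Finally, continuous dependence on Cauchy data gives

$$
t^2U_0(i\sigma-it\zeta)\to(\sqrt{72},6)\,\zeta^{-2}\qquad(t\to0)
$$

uniformly on $|\zeta|=1$, $|\arg\zeta|\le3\pi/4$. Raise the Fourier contour above ${\rm Im}\,x=\sigma$, passing below $i\sigma$ along the sides of this sector and an arc of radius $1/|\xi|$. Hankel's integral yields Eq. (8), as in standard singularity analysis [12].

One cannot simply replace $U_k$ by $U_0$ in Eq. (6), because the third harmonic changes the spectrum at leading order when $\xi$ is comparable to $k$. To control this effect we solve a *truncated problem*. Let $\Pi$ project onto $|\xi|\le k$. Let $G_0$ be the Fourier multiplier $(\xi^2-k^2)^{-1}$ restricted to $|\xi|\le k-1$. We seek an even $Z=\Pi Z$ with

$$
(I-\Pi T)Z=\Pi L^{-1}[B(Z)+\chi G_0(vw)JU],\qquad U=U_0+Z. \tag{9}
$$

Here $\chi$ may be complex. For $\Lambda\ge1$ and $k\ge\max(\Lambda,4\Lambda/\sigma)$, set $\langle\xi\rangle=1+|\xi|$ and

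$$
\omega(\xi)=e^{-\sigma|\xi|+\Lambda\min(\xi^2/k^2,\,1)},\qquad
[f]_m=\sup_\xi\frac{|\hat f(\xi)|}{\langle\xi\rangle^m\omega(\xi)}.
$$

Until $\Lambda$ is fixed below, constants are independent of both $\Lambda$ and $k$.

For $m,n\in\{1,3\}$, and for either $h=fg$ or $h=k^2fG_0g$, we have

$$
[\Pi h]_{m+n+1}\le C[f]_m[g]_n,\qquad
[\Pi h]_{m+n-1}\le C\frac{k^2}{\Lambda}[f]_m[g]_n. \tag{10}
$$

To prove this, take $0\le\xi\le k$ and split the convolution over $\zeta$. For $\zeta\in[0,\xi]$,

$$
\omega(\zeta)\omega(\xi-\zeta)=\omega(\xi)e^{-2\Lambda\zeta(\xi-\zeta)/k^2}.
$$

At distance $d$ outside this interval the product is at most $\omega(\xi)e^{-\sigma d}$, since $-\ln\omega$ has slope at least $\sigma/2$ in $|\xi|$. When $G_0$ is present, use $\langle\xi-\zeta\rangle/(k-\zeta)\le2\langle\xi\rangle/k$ inside the interval and $1/(k-|\zeta|)\le\langle\zeta\rangle/k$ outside it. Both hold for $|\zeta|\le k-1$. In each case,

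$$
|\hat h(\xi)|\le C[f]_m[g]_n\langle\xi\rangle^{m+n}\omega(\xi)
\Big(1+\int_0^\xi e^{-2\Lambda\zeta(\xi-\zeta)/k^2}d\zeta\Big).
$$

The last factor is at most $\langle\xi\rangle$ and at most $5k^2/(\Lambda\langle\xi\rangle)$, which proves (10).

The operator $(I-\Pi)T$ has $L^2$ norm $O(k^{-2})$, so $I-\Pi T$ is uniformly invertible on even $L^2$ functions. To obtain a weighted bound, note that the symmetric matrix with rows $(6,\sqrt{72})$ and $(\sqrt{72},0)$ has norm $12$. Equation (8) therefore gives $|\hat M(\xi)|\le(13|\xi|+C)e^{-\sigma|\xi|}$. Splitting the convolution as above and using $\int_0^\xi(\xi-\zeta)\zeta^3d\zeta=\xi^5/20$, we find

$$
|\widehat{TZ}(\xi)|\le\Big(\frac{13}{20}+\frac C{|\xi|}\Big)[Z]_3\langle\xi\rangle^3\omega(\xi),\qquad|\xi|\ge1.
$$

On bounded intervals of $\xi$ we use $|\widehat{TZ}|\le C\|Z\|$ instead. Hence $[\Pi TZ]_3\le\frac34[Z]_3+C\|Z\|$. Combining this with the $L^2$ inverse and $\|f\|\le C[f]_3$, we obtain $[Z]_3\le C[(I-\Pi T)Z]_3$ for even $Z=\Pi Z$.

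Write Eq. (9) as $Z=\Phi(Z)$, and note that $[L^{-1}h]_3\le C[h]_5$. The first estimate in (10) gives $[\Phi(0)]_3\le C_0k^{-2}$. On the ball $[Z]_3\le2C_0k^{-2}$ we have $[U]_1+[\Pi(vw)]_3\le C$.

On this ball $\Phi$ has Lipschitz constant $C/\Lambda$. For the variations of $B(Z)$ and $JU$, use the second estimate in (10) with $(m,n)=(3,3)$. For the variation of $vw$, use the second estimate and then the first, both with $(m,n)=(1,3)$.

Fixing $\Lambda$ large, we obtain a solution $\tilde U=(\tilde w,\tilde v)=U_0+\tilde Z$, holomorphic in $\chi$. With $\tilde u=\chi G_0(\tilde v\tilde w)$, it satisfies

$$
|\hat{\tilde Z}|\le Ck^{-2}\langle\xi\rangle^3e^{-\sigma|\xi|},\qquad
|\hat{\tilde U}|\le C\langle\xi\rangle e^{-\sigma|\xi|},\qquad
|\hat{\tilde u}|\le C\langle\xi\rangle^2e^{-\sigma|\xi|}. \tag{11}
$$

We now *remove the truncation*. The residual of $\tilde Z$ in Eq. (5) is, up to sign,

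$$
(I-\Pi)L^{-1}[M\tilde Z+B(\tilde Z)+\tilde uJ\tilde U]
+\chi L^{-1}\big[J\tilde U\,(G-G_0)(\tilde v\tilde w)\big].
$$

By (11), the first term has norm $O(k^2e^{-\sigma k})$. For the second, split $\tilde v$ and $\tilde w$ into pieces with spectra in the unit intervals $[j,j+1)$. The product $\tilde v_j\tilde w_l$ has spectrum in $[j+l,j+l+2]$, and

$$
\|\tilde v_j\tilde w_l\|_{L^1}\le C\langle j\rangle\langle l\rangle e^{-\sigma(|j|+|l|)}.
$$

If $|j+l|\le k-3$, the operators $G$ and $G_0$ agree on this product. Otherwise each gives a function bounded by $Ck^{-1}\|\tilde v_j\tilde w_l\|_{L^1}$. Summing over $|j+l|>k-3$ gives $O(k^2e^{-\sigma k})$ again.

The contraction estimate for Eq. (5) now shows that $\|U_k-\tilde U\|=O(k^2e^{-\sigma k})$. Consequently,

$$
A=2\pi\,\widehat{\tilde v\tilde w}(k)+O(k^2e^{-\sigma k}). \tag{12}
$$

To *pass to the limit*, put $\xi=ks$ with $0\le s\le1$, and write

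$$
(\hat{\tilde w},\hat{\tilde v},\hat{\tilde u})=ke^{-\sigma\xi}\big(\sqrt{72}P_k,\,6Q_k,\,\sqrt{72}R_k\big),\qquad
\widehat{\tilde v\tilde w}=\sqrt{72}\,k^3e^{-\sigma\xi}F_k .
$$

By (11), the functions $P_k,Q_k,F_k$, and $(1-s)R_k$ are uniformly bounded. The parts of the convolutions outside $[0,\xi]$ contribute $O(1/k)$. Thus, with errors tending to zero for each $s<1$, these functions satisfy

$$
\begin{gathered}
s^2P=6Q*(P+R),\qquad s^2Q=6P*(P+2R),\\
F=6P*Q,\qquad R=-\frac{\chi F}{1-s^2},
\end{gathered}\tag{13}
$$

where $f*g=\int_0^sf(s-t)g(t)\,dt$. The relation for $F$ also holds at $s=1$. By (8) and (11), the upper limits of $|P_k-s|$ and $|Q_k-s|$ are at most $Cs^3$.

Take two sequences $k,k'\to\infty$, and set

$$
\Delta(s)=\limsup\,\max(|P_k-P_{k'}|,|Q_k-Q_{k'}|)\le Cs^3.
$$

The corresponding difference of the $R$'s is at most $Cs(1-s)^{-1}\int_0^s\Delta$, and each $|R|$ is asymptotically at most $Cs^3/(1-s)$. Subtract the equations and apply Fatou's lemma. Using $(s-t)/(1-t)\le s$ and $t/(1-s+t)\le s$ for $t\le s$, we obtain

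$$
s^2\Delta(s)\le12\int_0^s(s-t)\Delta(t)\,dt+Cs^4\int_0^s\Delta(t)\frac{dt}t.
$$

The function $N(s)=\sup_{t\le s}\Delta(t)/t^3$ therefore satisfies $N\le\frac35N+C\int_0^sN$. By Gronwall's inequality, $N=0$.

It follows that $P_k,Q_k$ converge to a solution of Eqs. (13) with $P-s,\,Q-s=O(s^3)$ on $(0,1)$. The same inequality shows that such a solution is unique. Define

$$
K(\chi)=6(P*Q)(1)=\lim_{k\to\infty}F_k(1).
$$

By Vitali's theorem, $K$ is entire and the convergence is locally uniform in $\chi$. Equations (13) do not contain $\alpha$. For $\chi=0$ they give $P=Q=s$, so $K(0)=1$. Equations (6) and (12) now yield Eq. (3), which completes the proof of (i).

To find *where the tail vanishes*, expand $(P,Q,R)=\sum(p_n,q_n,r_n)s^{2n+1}$ and $F=\sum f_ns^{2n+3}$, with $p_0=q_0=f_0=1$ and $r_0=0$. Let $K_n=f_0+\dots+f_n$. Equations (13) become

$$
\begin{gathered}
p_n=\sum\beta_{ij}q_i(p_j+r_j),\qquad q_n=\sum\beta_{ij}p_i(p_j+2r_j),\\
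f_n=\sum\beta_{ij}p_iq_j,\qquad r_{n+1}=-\chi K_n,
\end{gathered}\tag{14}
$$

where the sums run over $i+j=n$ and $\beta_{ij}=6(2i+1)!\,(2j+1)!/(2n+3)!$. Each step is a linear system for $(p_n,q_n)$. With decimal coefficients accurate to $10^{-5}$, the first four steps give

$$
\begin{aligned}
p_1&=-\tfrac{12}{13}\chi,\qquad q_1=-\tfrac{15}{13}\chi,\qquad K_1=1-\tfrac{81}{130}\chi,\\
p_2&=-\tfrac9{40}\chi+\tfrac{18}{65}\chi^2,\qquad q_2=-\tfrac7{20}\chi+\tfrac{63}{169}\chi^2,\\
K_2&=1-0.70522\chi+0.13846\chi^2,\\
p_3&=-0.10769\chi+0.10644\chi^2-0.04049\chi^3,\\
q_3&=-0.18462\chi+0.16756\chi^2-0.05620\chi^3,\\
K_3&=1-0.72958\chi+0.16823\chi^2-0.01596\chi^3,\\
p_4&=-0.06439\chi+0.05653\chi^2-0.01927\chi^3+0.00348\chi^4,\\
q_4&=-0.11612\chi+0.09712\chi^2-0.03031\chi^3+0.00490\chi^4,\\
K_4&=1-0.73942\chi+0.17812\chi^2-0.02032\chi^3+0.00113\chi^4.
\end{aligned}
$$

We bound the remainder for $0\le\chi\le3$. Write $\rho_n=\max(|p_n|,|q_n|)$. On this interval the polynomials above satisfy

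$$
(\rho_1,\dots,\rho_4)\le(3.5,\,2.4,\,0.6,\,0.11),\qquad
(|r_1|,\dots,|r_4|)\le(3,\,2.7,\,0.5,\,0.5),
$$

and also $\chi(|K_4|+0.03)\le0.5$.

Let $n\ge5$. Assume inductively that $\rho_j\le0.11$ for $4\le j<n$ and $|r_j|\le0.5$ for $3\le j\le n$. Put $e_n=\beta_{0n}=6/[(2n+2)(2n+3)]$. Then

$$
\beta_{1,n-1}=e_ne_{n-1},\qquad
\sum_{i,j\ge2}\beta_{ij}\le(n-3)\beta_{2,n-2}\le\tfrac59e_ne_{n-1}.
$$

Separating the terms of (14) with $\min(i,j)=0$, $1$, and at least $2$, we find

$$
\begin{aligned}
\rho_n&\le e_n(2\rho_n+1)+(4.93+\tfrac59\cdot4.68)\,e_ne_{n-1},\\
|f_n|&\le2e_n\rho_n+(0.77+\tfrac59\cdot1.44)\,e_ne_{n-1}.
\end{aligned}
$$

Since $e_n\le1/26$ and $e_{n-1}\le3/55$, this gives $\rho_n\le1.53e_n<0.11$ and $|f_n|\le4.7e_ne_{n-1}$. Furthermore,

$$
\sum_{n\ge5}e_ne_{n-1}\le\sum_{m\ge9}\frac{18}{m(m+1)(m+2)(m+3)}=\frac1{165}.
$$

Thus $|K_n-K_4|<0.03$ and $|r_{n+1}|\le0.5$, which closes the induction. The series for $P,Q,F$ converge absolutely on $[0,1]$ and give the unique solution of Eqs. (13). Therefore

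$$
|K(\chi)-K_4(\chi)|\le0.03,\qquad0\le\chi\le3. \tag{15}
$$

The polynomial $K_4$ decreases on $[0,3]$, with $K_4(2.2)>0.044$ and $K_4(2.7)<-0.036$. Hence $K>0$ on $[0,2.2]$ and $K(2.7)<0$. By Eq. (3), for large $k$ the exact amplitude $a$ is positive on $(0,2.2]$ and negative at $\chi=2.7$. It is continuous in $\chi$, so it vanishes in between. This proves (ii).

We turn to *solitons at a prescribed value of $\chi$*. If $A(k)$ vanishes for arbitrarily large $k$, then (i) already gives the sequence required in (iii). We may therefore assume that $A(k)$ has a fixed nonzero sign for $k\ge k_0$. By Eq. (3), this is always the case when $K(\chi)\ne0$.

The interaction of two humps at distance $2\ell$ is measured by

$$
\varepsilon=|(DU_k-U_k')(\ell)|.
$$

Equation (7) gives $(U_k\cdot DU_k)''\ge c\,U_k\cdot DU_k$ for $x\ge X$. This quantity therefore decreases exponentially, and $U_k'\cdot DU_k\le0$. For $\ell\ge X$ it follows that

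$$
0<|U_k(\ell)|+|U_k'(\ell)|\le C\varepsilon\le C'e^{-c\ell},\qquad
\int_\ell^\infty|U_k|^2dx\le C\varepsilon^2. \tag{16}
$$

Place one hump at the origin and the centre of symmetry at $x=-\ell$. Fix a smooth compactly supported $\Theta$ with $\langle\Theta,U_0'\rangle=1$. On $[-\ell,\infty)$ we solve, for $U=U_k+Z$ and a number $\lambda$,

$$
\begin{gathered}
LU=B(U)+uJU+\lambda\Theta,\qquad U'(-\ell)=0,\qquad\langle Z,\Theta\rangle=0,\\
u(x)=\frac\chi k\int_x^\infty\sin k(x-s)\,v(s)w(s)\,ds.
\end{gathered}\tag{17}
$$

If $\lambda=0$ and $u'(-\ell)=0$, reflection about $-\ell$ gives a two-hump solution of Eqs. (2). It is exponentially localised, by the argument following Eq. (7).

Consider first the linear problem $(L-M)Z-\lambda\Theta=h$, $Z'(-\ell)=b$, $\langle Z,\Theta\rangle=0$. It has Fredholm index zero, and uniformly for large $\ell$,

$$
\|Z\|_{H^2}+|\lambda|\le C(\|h\|+|b|).
$$

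If this failed, a normalised sequence with $\ell\to\infty$ and $h,b\to0$ would have a weak limit solving $(L-M)Z=\lambda\Theta$ on the line. Pairing with $U_0'$ gives $\lambda=0$, and the constraint then gives $Z=0$. Along the sequence $MZ\to0$ in $L^2$, so the Neumann estimate for $L$ contradicts the normalisation.

In (17), $Z=0$ gives $u=u_k+a\sin kx$, so the forcing is $O(|a|)$. The remaining terms have Lipschitz constant $O(\|Z\|_{H^2}+1/k)$. For $k\ge k_0$ and $\ell\ge\ell_0$, with $k_0,\ell_0$ large, contraction gives a solution continuous in $(k,\ell)$, with

$$
\|Z\|_{H^2}+|\lambda|\le C(\varepsilon+|A|/k).
$$

Let $\eta$ denote a number that can be made arbitrarily small by increasing $k_0$ and $\ell_0$. Put $A_+=\int_{-\ell}^\infty vw\,e^{ikx}dx$. Integrating the contribution of $vw-v_kw_k$ by parts once, and using (16), we get

$$
|A_+-A|\le\eta(\varepsilon+|A|). \tag{18}
$$

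We also have the identity

$$
(Z'+DZ)(-\ell)=\int_{-\ell}^\infty e^{-D(x+\ell)}LZ\,dx.
$$

The part $MZ+\lambda\Theta$ of $LZ$ is exponentially localised near the origin, and the rest has norm at most $\eta(\varepsilon+|A|)$. Since $U'(-\ell)=0$ and $U_k$ is even, it follows that

$$
\big||DU(-\ell)|-\varepsilon\big|\le\eta(\varepsilon+|A|). \tag{19}
$$

The sign of $\lambda$ is determined by the Hamiltonian

$$
H=\tfrac12|U'|^2-\tfrac12|DU|^2+\frac{u'^2+k^2u^2}{2\chi}+vw\,(\tfrac12w+u).
$$

Equations (17) give $H'=-\lambda\Theta\cdot U'$, so $H(-\ell)=\lambda\langle\Theta,U'\rangle$ has the sign of $\lambda$. They also give $(u'-iku)(-\ell)=\chi e^{ik\ell}A_+$. Using (18) and (19), we obtain

$$
2H(-\ell)=\chi A^2-\varepsilon^2+O\big(\eta(A^2+\varepsilon^2)\big),\qquad
u'(-\ell)=\chi\,{\rm Re}(e^{ik\ell}A_+). \tag{20}
$$

Fix $k_0,\ell_0$ so that $\eta$ is small. Wherever $\lambda=0$ we then have $\frac12\le\varepsilon^2/(\chi A^2)\le2$, and by (18) ${\rm Re}\,A_+$ has the fixed sign of $A$.

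For large $n$, consider the curvilinear rectangle

$$
k\ge k_0,\qquad\ell\ge\ell_0,\qquad n\pi\le k\ell\le(n+1)\pi.
$$

On the side $k=k_0$ we have $\varepsilon\to0$ as $n\to\infty$, while $A\ne0$ is fixed, so $\lambda>0$. On the side $\ell=\ell_0$ we have $A\to0$, while $\varepsilon$ stays away from zero, so $\lambda<0$.

The zero set of $\lambda$ therefore contains a connected set joining the other two sides. At its ends, $u'(-\ell)$ equals $(-1)^n\chi\,{\rm Re}\,A_+$ and $(-1)^{n+1}\chi\,{\rm Re}\,A_+$, which have opposite signs. Hence $\lambda=u'(-\ell)=0$ at some point $(k_n,\ell_n)$, and this point gives a two-hump soliton. Since $\varepsilon$ and $|A|$ are comparable there and $k_n\ell_n\to\infty$, both $k_n$ and $\ell_n$ tend to infinity.

To obtain the *quantisation law* (4), it remains to show that

$$
\ln\varepsilon=-(\mu+o(1))\,\ell,\qquad k,\ell\to\infty. \tag{21}
$$

The upper bound follows from Eq. (7). For $\alpha=1$, that equation also gives $\partial_\ell\varepsilon\ge-(1+\gamma)\varepsilon$, which is the lower bound.

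For $\alpha\ne1$, let $U^{\rm s}$ and $U^{\rm f}$ be the components with linear decay rates $\mu$ and $\nu=\max(1,\sqrt\alpha)$. The two-wave equations and positivity give $U_0^{\rm s}\ge ce^{-\mu x}$ and $U_0^{\rm f}=o(e^{-\mu x})$. We can thus choose $X$ so that $g=U_k^{\rm s}-|U_k^{\rm f}|$ is bounded below by a positive constant at $X$ for large $k$. For small $\gamma$, Eq. (7) gives, in the sense of distributions,

$$
-g''+\mu^2g+2\gamma|g|\ge(\nu^2-\mu^2-4\gamma)|U_k^{\rm f}|\ge0.
$$

By the maximum principle, $g(x)\ge g(X)e^{-\sqrt{\mu^2+2\gamma}\,(x-X)}$. Since $\gamma$ is arbitrary, this and (16) prove (21).

If $K(\chi)\ne0$, then $\ln|A|\sim-\sigma k$, so $\mu\ell_n\sim\sigma k_n$. Together with $k_n\ell_n\sim n\pi$, this gives Eq. (4) and completes the proof of (iii). For $\alpha=1$ the law is simply $\alpha_1\sim-n$.

In conclusion, the class of multistep cascading solitons extends to negative SFM mismatch for all $\alpha>0$ and $\chi>0$. At large mismatch a single function $K(\chi)$ governs the quasi-soliton tails. For $\chi=1$ and $9/25$ these tails cannot vanish, but they cancel in two-hump bound states. At a coupling between $2.2$ and $2.7$, a single hump is already exactly localised. We have not given an explicit threshold for $|\alpha_1|$, and the continuation of these solitons to small mismatch and their stability remain open.
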